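\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\om}{\omega}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\Nwd}{\mathrm{Nwd}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{obss}[thm]{Observations}
\newtheorem{prob}[thm]{Problem}

\title{Capacities and harmless ways of destruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

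\begin{document}

\begin{abstract}
We prove that for every nonzero subadditive Choquet capacity there is a proper $\om^\om$-bounding forcing notion adding a point outside all null sets of the ground model. Under $\diamondsuit$ it can be chosen ccc. No stability or outer regularity is assumed, and the quotient by the null ideal need not be proper.

It follows that a Borel ideal can be $+$-destroyed without adding unbounded reals whenever a suitable capacity lives on its positive sets. For analytic P-ideals we prove a converse in which only upper semicontinuity of the capacity is missing. We also solve two problems of Farkas and Zdomskyy: (1) a forcing notion destroys the nowhere dense ideal iff it adds a Cohen real; (2) the density zero ideal can be $*$-destroyed without adding a slalom capturing the ground model reals, and among analytic P-ideals this is impossible exactly for the summable-like ones.
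\end{abstract}

\maketitle

\section{Motivation}\label{mot}

\subsection*{Destroying ideals without adding unbounded reals}
Ideals on $\om$ are assumed to be proper and to contain the finite sets. We write $\mc I^+=\mc P(\om)\setminus\mc I$, identify $\mc P(\om)$ with $2^\om$, and put
\[\wh A=\{X\subseteq\om:|X\cap A|=\om\}.\]
Let $\mc I$ be a Borel ideal, and let $\mc D$ be $[\om]^\om$, $\mc I^+$, or the dual filter of $\mc I$. Following Farkas and Zdomskyy \cite{FZ}, a forcing notion \emph{$\mc D$-destroys} $\mc I$ if it adds an element of $\mc D$ outside $\wh A$ for all $A\in\mc I\cap V$. The three cases are called \emph{destruction}, \emph{$+$-destruction} and \emph{$*$-destruction}. For tall $\mc I$, the cardinal $\cov^*(\mc I,\mc D)$ is the least number of sets $\wh A$, $A\in\mc I$, that cover $\mc D$.

Every ideal can be destroyed, and the question is what else must be added along the way. Laflamme \cite{La} destroyed every $F_\sigma$ ideal by a proper $\om^\om$-bounding forcing notion, and in \cite{FZ} this was improved to $+$-destruction. In the other direction, Raghavan and Shelah \cite{RS} proved that $\cov^*(\mc Z,[\om]^\om)\le\mf d$ for the density zero ideal $\mc Z$, and that destroying $\mc Z$ adds an unbounded real. The corresponding question for MAD families was recently settled by Pelayo-G\'omez \cite{PG} in his solution of Roitman's problem. Farkas and Zdomskyy ask for which Borel ideals a proper $\om^\om$-bounding $+$-destruction is possible \cite[Section 8]{FZ}.

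\subsection*{The role of capacities}
By a \emph{capacity} we always mean a subadditive Choquet capacity (Definition \ref{cap}). Capacities are natural here because Choquet's theorem turns a Borel set of positive capacity into a compact one, which is what a bounding argument needs. The difficulty is properness. For a $\sigma$-ideal $J$ let $\PP_J$ be the poset of $J$-positive Borel sets. Zapletal \cite{Z1,Z2} proved that $\PP_J$ is proper and $\om^\om$-bounding if $J$ is the null ideal of an outer regular capacity with an additional property, called stability. For an arbitrary capacity this poset need not be proper (Example \ref{improper}). Our main result is that the null ideal can nevertheless always be avoided.

\begin{thm}\label{main}
Let $c$ be a capacity on $2^\om$ with $c(2^\om)>0$.
\begin{itemize}
\item[(a)] If $\diamondsuit$ holds, then the $c$-null Borel sets are contained in a proper $\sigma$-ideal $J$ such that $\PP_J$ is ccc and $\om^\om$-bounding.
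\item[(b)] In ZFC, for every Borel set $B$ with $c(B)>0$ there is a proper $\om^\om$-bounding forcing notion adding a point of $B$ outside all $c$-null Borel sets coded in the ground model.
\end{itemize}
\end{thm}

Say that $\mc I$ \emph{has a capacity on} $\mc D$ if there is a capacity $c$ with $c(\mc D)>0$ and $c(\wh A)=0$ for all $A\in\mc I$.

\begin{thm}\label{ideals}
Let $\mc I$ be a tall Borel ideal which has a capacity on $\mc D$, where $\mc D=[\om]^\om$ or $\mc I^+$. Then a proper $\om^\om$-bounding forcing notion $\mc D$-destroys $\mc I$.

Moreover, there is a forcing extension with $\mf d=\om_1$ and $\mf c=\om_2$ in which, for every capacity, no Borel set of positive capacity is covered by $\om_1$ null Borel sets. In this extension $\cov^*(\mc I,\mc D)=\om_2$ for all $\mc I$ and $\mc D$ as above.
\end{thm}

The hypothesis holds for all $F_\sigma$ ideals (Example \ref{fsigma}), so the theorem contains the positive results of \cite{La} and \cite{FZ}. It is also close to being necessary. To an analytic P-ideal $\Exh(\varphi)$ we attach a canonical submeasure $c_\varphi$, which vanishes on every $\wh A$ with $A$ in the ideal and satisfies all axioms of a capacity except possibly upper semicontinuity. If $c_\varphi(\mc D)=0$, then $\mc D$-destruction adds an unbounded real (Theorem \ref{converse}); this includes the theorem of \cite{RS}. We do not know whether the remaining gap can be closed, so we fall short of a full characterisation.

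\subsection*{Cohen reals and slaloms}
Two further problems from \cite[Sections 4 and 7]{FZ} ask whether a known equality of cardinal invariants is already visible in a single forcing step. For the nowhere dense ideal the equality is $\cov^*(\Nwd,[\om]^\om)=\cov(\mc M)$ \cite{BHH}, and for $\mc Z$ it is $\add^*(\mc Z)=\add(\mc N)$ \cite{Fr,HH}. The answers turn out to be opposite. Destroying $\Nwd$ always adds a Cohen real (Theorem \ref{nwd}), in contrast with adding an infinitely equal real \cite{Z3}. On the other hand, $*$-destroying $\mc Z$ need not add a slalom capturing the ground model reals (Theorem \ref{slalom}).

\smallskip
Section \ref{seccap} collects facts and examples concerning capacities. We construct the forcing notion in Section \ref{sectower} and prove that it is ccc in Section \ref{secccc}, which is the core of the paper. Theorems \ref{main} and \ref{ideals} are deduced in Section \ref{secbound}, and the partial converse is in Section \ref{secconv}. Sections \ref{secnwd} and \ref{secstar} deal with $\Nwd$ and with $*$-destruction, and can be read on their own. Open problems are collected in Section \ref{secque}.

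\section{Capacities}\label{seccap}

\begin{df}\label{cap}
A \emph{capacity} is a function $c$ from the Borel subsets of $2^\om$ to $[0,\infty)$ such that
\begin{itemize}
\item[(C1)] $c(\emptyset)=0$ and $c(A)\le c(A\cup B)\le c(A)+c(B)$;
\item[(C2)] $c(\bigcup_nB_n)=\sup_nc(B_n)$ for increasing sequences of Borel sets;
\item[(C3)] $c(\bigcap_nK_n)=\inf_nc(K_n)$ for decreasing sequences of compact sets.
\end{itemize}
\end{df}

Taking infima over Borel supersets extends $c$ to a capacity in the sense of \cite[Section 30]{Ke}. Hence Choquet's theorem \cite[30.13]{Ke} applies: for Borel $B$, $c(B)$ is the supremum of $c(K)$ over the compact $K\subseteq B$.

\begin{obss}\label{obs}
Let $c$ be a capacity.
\begin{itemize}
\item[(1)] $c$ is countably subadditive, and $c(\liminf_nB_n)\le\sup_nc(B_n)$, where $\liminf_nB_n=\bigcup_m\bigcap_{n\ge m}B_n$.
\item[(2)] (C3) holds for countable downward directed families of compact sets.
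\item[(3)] If $E$ is compact and $c(F_l)>s_l$ for $l<n$, then there is a clopen $W$ disjoint from $E$ such that $c(F_l\cap(E\cup W))>s_l$ for all $l<n$. To see this, write the complement of $E$ as an increasing union of clopen sets and use (C2).
\end{itemize}
\end{obss}

Finite measures and Maharam submeasures on the Borel sets are capacities. The next example explains why the ideal is enlarged in Theorem \ref{main}(a).

\begin{exa}\label{improper}
On $(2^\om)^\om\cong2^\om$ let
\[c(B)=\sum_{n\in\om}2^{-n}\sup\{\lambda(B_x):x\in(2^\om)^n\},\]
where $B_x$ is the section over $x$ and $\lambda$ is the product measure on the remaining coordinates. This is a capacity; (C3) holds because $x\mapsto\lambda(K_x)$ is upper semicontinuous for compact $K$. By Fubini's theorem, each positive set has a positive subset on which the first $n$ coordinates are constant. So all coordinates of the generic point of the quotient are in $V$. But $S^\om$ is null for every countable $S\subseteq2^\om$, so no countable set from $V$ contains all of them. Thus the quotient is not proper.
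\end{exa}

For a lower semicontinuous (lsc) submeasure $\varphi$ on $\om$ let
\[\mathrm{Fin}(\varphi)=\{A:\varphi(A)<\infty\},\qquad\Exh(\varphi)=\{A:\lim_n\varphi(A\setminus n)=0\}.\]
Every $F_\sigma$ ideal has the first form \cite{Ma}, and every analytic P-ideal has the second \cite{So}. The following construction is in the spirit of Davies and Rogers \cite{DR}.

\begin{exa}\label{fsigma}
Every $F_\sigma$ ideal $\mc I=\mathrm{Fin}(\varphi)$ has a capacity on $\mc I^+$. Take pairwise disjoint finite sets $a_n$ with $\varphi(a_n)\ge2^n+n$, and let $P_n=\{F\subseteq a_n:\varphi(F)>n\}$. Via $x\mapsto\bigcup_nx(n)$ we regard $K=\prod_nP_n$ as a compact subset of $\mc I^+$. For $S\subseteq P_n$ let $\nu_n(S)$ be the least value of $\varphi$ on a subset of $a_n$ meeting all members of $S$. Then $\nu_n$ is a submeasure and $\nu_n(P_n)\ge2^n$. Therefore the submeasures
\[\lambda_n(S)=\frac{\log(1+\nu_n(S))}{\log(1+\nu_n(P_n))}\]
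satisfy $\lambda_n(\bigcup_{i<n+2}S_i)\le\max_i\lambda_n(S_i)+\eta_n$, where $\eta_n=\log(n+2)/\log(1+2^n)\to0$.

Consider maps $\sigma$ assigning a set $\sigma(u)\subseteq P_n$ to each $u\in\prod_{i<n}P_i$, $n\in\om$. Put $\|\sigma\|=\sup_u\lambda_{|u|}(\sigma(u))$,
\[U_\sigma=\{x\in K:\exists n\ x(n)\in\sigma(x{\restriction}n)\},\qquad c(B)=\inf\{\|\sigma\|:B\cap K\subseteq U_\sigma\}.\]
(C1) is clear, and (C3) holds because $U_\sigma$ is open in $K$. For (C2), let $(B_m)$ be increasing, $B_m\cap K\subseteq U_{\sigma_m}$, $\|\sigma_m\|<t$, and $n_0\in\om$. Passing to a subsequence, we may assume that $\sigma_m$ agrees with all later terms on sequences of length less than $n_0+m$. Let $\tau(u)=\bigcup_m\sigma_m(u)$. This union has at most $|u|+2$ distinct terms, and only one if $|u|<n_0$. Hence $\|\tau\|\le t+\sup_{n\ge n_0}\eta_n$, and $U_\tau$ covers $K\cap\bigcup_mB_m$. Since $n_0$ was arbitrary, (C2) follows.

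If $\|\sigma\|<1$, then $\sigma(u)\ne P_{|u|}$ for all $u$, so $U_\sigma\ne K$. Thus $c(K)=1$. If $A\in\mc I$, then $S_n=\{F\in P_n:F\cap A\ne\emptyset\}$ has $\nu_n(S_n)\le\varphi(A)$. Taking $\sigma(u)=S_{|u|}$ for long $u$, and $\sigma(u)=\emptyset$ otherwise, shows that $c(\wh A)=0$.
\end{exa}

A capacity is determined by its values on clopen sets: first take infima to get the values on compact sets, and then suprema to get the values on Borel sets. In other models we interpret it by this recipe.

\begin{lem}\label{abs}
The statement that a submeasure $c$ on the clopen sets generates a capacity is $\Pi^1_2$ in $c$. For a Borel set $B$, the statement $c(B)>t$ is $\Sigma^1_2$. So both are absolute for forcing extensions.
\end{lem}
\begin{proof}
The second claim is clear. From a code $b$ of a Borel set $B_b$ one obtains, in a Borel way, a closed $F_b\subseteq2^\om\times\om^\om$ with projection $\pi[F_b]=B_b$. Consider the following $\Pi^1_2$ statement: for all Borel codes $b_n$, compact $K\subseteq\bigcup_nB_{b_n}$ and rational $t<c(K)$, there are $m$ and compact $C_n\subseteq F_{b_n}$ such that $c(\bigcup_{n<m}\pi[C_n])>t$. It implies (C1) and (C2), and (C3) is automatic. Conversely, if $c$ is a capacity, then the statement follows from Choquet's theorem for the capacity $A\mapsto c(\pi[A])$ on the disjoint sum of the spaces $F_{b_n}$.
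\end{proof}

\section{A tower of compact sets}\label{sectower}

Assume $\diamondsuit$, and fix a capacity $c$ with $c(2^\om)>0$. As in Jensen's construction of a ccc suborder of Sacks forcing \cite{Je}, we add countably many compact sets at each of $\om_1$ stages, generically over a countable model. In Jensen's case the new sets can be placed inside finite unions of members of a guessed antichain. Here that may be impossible, since the union of the antichain may have too small a capacity. Instead we shall arrange that removing a further member of the antichain never lowers the capacity of a later set. Then that member cannot itself be a later set.

We identify compact sets with their trees, so they belong to $H(\om_1)$. Enumerate $H(\om_1)=\{e_\al:\al<\om_1\}$. Transferring a $\diamondsuit$-sequence along this enumeration, we get countable sets $S_\al\subseteq H(\om_1)$ with the following property.
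\begin{itemize}
\item[($\diamond$)] If $(N_\al)_{\al<\om_1}$ is a continuous increasing sequence of countable subsets of $H(\om_1)$ and $T\subseteq\bigcup_\al N_\al$, then $T\cap N_\al=S_\al$ for stationarily many $\al$.
\end{itemize}
For a finite sequence of sets $\bar A=(A_0,\dots,A_m)$ and a sequence $\bar X=(X^0,X^1,\dots)$ which is at least as long, write
\[\bar X\cdot\bar A=\bigcup_{i\le m}(X^i\cap A_i).\]

Fix a large regular $\theta$. By recursion on $\al<\om_1$ we choose a countable $M_\al\prec H(\theta)$, a set $G_\al$, and an increasing sequence $\bar L_\al=(L^k_\al)_{k\in\om}$ of compact subsets of $2^\om$. The model $M_\al$ is required to contain $c$, $\al$, $e_\al$, $S_\al$ and $(M_\be,G_\be,\bar L_\be)_{\be<\al}$. We use the following notation.
\begin{itemize}
\item $\mc E_\al$ is the lattice of sets generated by the compact subsets of $2^\om$ in $M_\al$ and the sets $L^k_\al$.
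\item $\mc F_\al=\{E\in\mc E_\al:E\subseteq L^k_\al\text{ for some }k\}$.
\end{itemize}
The lattices $\mc E_\al$ are countable and increase with $\al$, and $\mc F_\al$ is an ideal of $\mc E_\al$. The members of $\mc F_\al$ are exactly the sets $\bar L_\al\cdot\bar A$, where $\bar A$ is a finite sequence of compact sets from $M_\al$.

Let $G_0=\emptyset$ and $L^k_0=2^\om$ for all $k$. For $0<\al\le\om_1$, let $\QQ_\al$ consist of the triples $p=(\be_p,\bar X_p,\ka_p)$ such that
\begin{itemize}
\item[(i)] $\be_p<\al$ (the \emph{stage} of $p$);
\item[(ii)] $\bar X_p=(X_p^0\subseteq\dots\subseteq X_p^{k_p})$ is a sequence in $\mc F_{\be_p}$;
\item[(iii)] $\ka_p$ is a finite set of pairs $(\bar A,t)$, where $\bar A$ is a sequence in $\mc E_{\be_p}$ of length at most $k_p+1$, $t\ge0$ is rational, and $c(\bar X_p\cdot\bar A)>t$.
\end{itemize}
Put $q\le p$ if $\be_q\ge\be_p$, $k_q\ge k_p$, $X^i_q\subseteq X^i_p$ for $i\le k_p$, and $\ka_q\supseteq\ka_p$. The posets $\QQ_\al$ form a continuous increasing chain with union $\QQ=\QQ_{\om_1}$.

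For $0<\al<\om_1$ the poset $\QQ_\al$ is countable and belongs to $M_\al$. Let $G_\al\subseteq\QQ_\al$ be a filter meeting all dense sets in $M_\al$, and put
\[L^i_\al=\bigcap\{X^i_p:p\in G_\al,\ k_p\ge i\}.\]
This makes sense because $\bar X_p$ can always be lengthened by repeating its last term. The recursion is complete. Our forcing notion is
\[\PP=\Big\{E\in\bigcup_{\al<\om_1}\mc F_\al:c(E)>0\Big\},\]
ordered by inclusion. If $E\in\mc F_\be$, $F\in\mc F_\ga$ and $\be\le\ga$, then $E\cap F\in\mc F_\ga$. So $E,F\in\PP$ are compatible iff $c(E\cap F)>0$.

Since $G_\al$ is directed, for every finite sequence $\bar A$ of compact sets we have
\begin{equation}\label{limit}
\bar L_\al\cdot\bar A=\bigcap_p\bar X_p\cdot\bar A\quad\text{and}\quad c(\bar L_\al\cdot\bar A)=\inf_pc(\bar X_p\cdot\bar A),
\end{equation}
where $p$ ranges over the members of $G_\al$ with $\bar X_p$ long enough. If $(\bar A,t)\in\ka_p$, then the conditions containing some $(\bar A,t')$ with $t'>t$ are dense below $p$. Hence
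\begin{equation}\label{strict}
c(\bar L_\al\cdot\bar A)>t\quad\text{whenever }p\in G_\al\text{ and }(\bar A,t)\in\ka_p.
\end{equation}

\begin{lem}\label{noloss}
Let $\be\le\ga<\om_1$.
\begin{itemize}
\item[(a)] If $E\in\mc F_\be$, then $c(E)=\sup_kc(E\cap L^k_\ga)$.
\item[(b)] Every $p\in\QQ$ of stage $\be$ has an extension of stage $\ga$.
\item[(c)] Every member of $\mc F_\ga$ is contained in some $L^j_\be$.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $\ga$, and may assume $\be<\ga$.

(a): Let $0\le t<c(E)$ be rational and $p\in\QQ_\ga$. By the inductive hypothesis we can extend $p$ so that its stage $\de$ lies in $[\be,\ga)$, and then find $j$ with $X_p^{k_p}\subseteq L^j_\de$ and $c(E\cap L^j_\de)>t$. Append $L^j_\de$ to $\bar X_p$, and add to $\ka_p$ the pair $((\emptyset,\dots,\emptyset,E),t)$, with $E$ in position $k_p+1$. By density, some member of $G_\ga$ contains a pair of this form. Now apply \eqref{strict}.

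(b): For $(\bar A,t)\in\ka_p$ we have $\bar X_p\cdot\bar A\in\mc F_\be$. By (a), $(\ga,(X^i_p\cap L^j_\ga)_{i\le k_p},\ka_p)$ is a condition for large $j$.

(c): By (b) for ordinals below $\ga$, for each $k$ there is $p\in G_\ga$ with $k_p\ge k$ and stage $\de\in[\be,\ga)$. Then $L^k_\ga\subseteq X^k_p\in\mc F_\de$, and we apply (c) for $\de$.
\end{proof}

\begin{df}
A \emph{demand at $\al$} is a pair $(E,t)$, where $E\in\mc F_\al$, $t\ge0$ is rational, and $c(E)>t$. A Borel set $X$ \emph{meets} $(E,t)$ if $c(X\cap E)>t$, and it meets a set of demands if it meets each of them. For $p\in G_\al$ let
\[\Phi^\al_p=\{(\bar L_\al\cdot\bar A,t):(\bar A,t)\in\ka_p\}.\]
By \eqref{strict}, the elements of these sets are demands at $\al$. We call them \emph{basic}.
\end{df}

The parameters of a basic demand come from earlier stages, whereas a general demand may involve any compact sets of $M_\al$. The next lemma reduces the general case to the basic one.

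\begin{lem}\label{basic}
Let $\al>0$ and let $(E,t)$ be a demand at $\al$. There is $p\in G_\al$ such that every Borel set meeting $\Phi^\al_p$ meets $(E,t)$.
\end{lem}
\begin{proof}
Write $E=\bar L_\al\cdot\bar A$ with $\bar A\in M_\al$, and fix a rational $t'$ with $t<t'<c(E)$. Consider the conditions $p\in\QQ_\al$ such that $\bar X_p$ is at least as long as $\bar A$, and either $c(\bar X_p\cdot\bar A)<t'$ or
\begin{equation}\label{robust}
c(\bar X_q\cdot\bar A)\ge t'\quad\text{for all }q\le p\text{ in }\QQ_\al.
\end{equation}
They form a dense set belonging to $M_\al$. Take such a $p$ in $G_\al$. By \eqref{limit} it satisfies \eqref{robust}.

Suppose that $X$ meets $\Phi^\al_p$. By Choquet's theorem we may shrink $X$ and assume that it is compact. Let $W\supseteq X$ be clopen, and let $r\le p$ be in $G_\al$. For $(\bar B,s)\in\ka_p$ we have
\[c\big(W\cap(\bar X_r\cdot\bar B)\big)\ge c\big(X\cap(\bar L_\al\cdot\bar B)\big)>s.\]
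So $(\be_r,(W\cap X^i_r)_{i\le k_r},\ka_p)$ is an extension of $p$ in $\QQ_\al$, and \eqref{robust} gives $c(W\cap(\bar X_r\cdot\bar A))\ge t'$. As $W$ and $r$ vary, these compact sets form a downward directed family with intersection $X\cap E$. Hence $c(X\cap E)\ge t'>t$.
\end{proof}

\section{The countable chain condition}\label{secccc}

\begin{df}
A \emph{rule at $\al$} is a pair $(\Phi,d)$, where $\Phi$ is a finite set of demands at $\al$ and $d$ is a demand at $\al$, called the \emph{conclusion}. A pair $(X,B)$ of compact sets \emph{obeys} this rule if
\[X\text{ meets }\Phi\quad\Longrightarrow\quad X\setminus B\text{ meets }d.\]
\end{df}

We first show that a sufficient supply of rules at one stage reproduces itself at all later stages.

\begin{lem}\label{persist}
Let $0<\al<\om_1$, and let $R\in M_{\al+1}$ be a set of rules at $\al$ such that every basic demand at $\al$ is the conclusion of a rule in $R$. For $\ga\ge\al$ let $\Sigma_\ga$ be the set of pairs $(X,B)$ of compact sets such that, for each $F\in\mc E_\ga$, the pair $(X\cap F,B)$ obeys all rules in $R$.

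Then, for every $\ga\ge\al$, each demand at $\ga$ is the conclusion of a rule at $\ga$ obeyed by all members of $\Sigma_\ga$.
\end{lem}
\begin{proof}
The sets $\Sigma_\ga$ decrease with $\ga$. Also, if $(X,B)\in\Sigma_\ga$ and $F\in\mc E_\ga$, then $(X\cap F,B)\in\Sigma_\ga$.

We argue by induction on $\ga$. It is enough to treat basic demands. Indeed, given any demand $d$ at $\ga$, take $p\in G_\ga$ from Lemma \ref{basic}. If $(\Phi_e,e)$ is a suitable rule for each $e\in\Phi^\ga_p$, then $(\bigcup_e\Phi_e,d)$ is a suitable rule for $d$, by that lemma applied to $X\setminus B$. In particular, the case $\ga=\al$ follows from the assumption on $R$.

Let $\ga>\al$, $p\in G_\ga$, $(\bar A,t)\in\ka_p$ and $E=\bar L_\ga\cdot\bar A$, where $\bar A=(A_0,\dots,A_m)$. We describe a set of conditions which is dense below $p$ in $\QQ_\ga$. Start with any $q\le p$. By Lemma \ref{noloss}(b) we may assume that its stage $\de$ lies in $[\al,\ga)$. Put $k=k_q$ and $E_q=\bar X_q\cdot\bar A$. Then $(E_q,t)$ is a demand at $\de$. By the inductive hypothesis there is a rule
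\begin{equation}\label{oldrule}
\big(\{(F_l,s_l):l<n\},\,(E_q,t)\big)
\end{equation}
at $\de$ obeyed by all members of $\Sigma_\de$. By Observation \ref{obs}(3), there is a clopen $W$ such that
\[W\cap E_q=\emptyset\quad\text{and}\quad c\big(F_l\cap(E_q\cup W)\big)>s_l\ \text{ for }l<n.\]
Choose $j$ such that $L^j_\de$ contains $X^k_q$ and all $F_l$. Let
\[\bar B_l=(A_0\cap F_l,\dots,A_m\cap F_l,\emptyset,\dots,\emptyset,W\cap F_l),\]
with the last entry in position $k+1$, and let
\[r=\big(\de,\ \bar X_q\cat(L^j_\de),\ \ka_q\cup\{(\bar B_l,s_l):l<n\}\big).\]
Since $\bar X_r\cdot\bar B_l=F_l\cap(E_q\cup W)$, this is a condition below $q$.

The set of all $r$ obtainable in this way is defined from $c$, $p$, $\bar A$, $t$, $\al$, $R$ and the construction below $\ga$, so it belongs to $M_\ga$. Fix such an $r\in G_\ga$, together with the objects used to obtain it, and put $Z=L^{k+1}_\ga\cap W$. Then $\bar L_\ga\cdot\bar B_l=F_l\cap(E\cup Z)$. By \eqref{strict},
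\[\Phi=\big\{\big(F_l\cap(E\cup Z),s_l\big):l<n\big\}\]
is a set of demands at $\ga$.

Suppose that $(X,B)\in\Sigma_\ga$ and $X$ meets $\Phi$. Let $X'=X\cap(E\cup Z)$. Then $X'$ meets every $(F_l,s_l)$, and $(X',B)\in\Sigma_\ga\subseteq\Sigma_\de$. By \eqref{oldrule}, $c((X'\setminus B)\cap E_q)>t$. But $Z\cap E_q=\emptyset$, so $X'\cap E_q\subseteq X\cap E$. Hence $X\setminus B$ meets $(E,t)$, and $(\Phi,(E,t))$ is the required rule.
\end{proof}

\begin{prop}\label{ccc}
$\PP$ is ccc.
\end{prop}
\begin{proof}
Suppose that $D\subseteq\PP$ is an uncountable antichain. Distinct members of $D$ have null intersection. Let $N_\al$ be the set of triples $(q,\bar A,t)$ with $q\in\QQ$, $\be_q<\al$ and $(\bar A,t)\in\ka_q$. Call $B\in D$ \emph{exceptional} for such a triple if
\[c\big((\bar X_r\cdot\bar A)\setminus B\big)\le t\quad\text{for some }r\le q\text{ in }\QQ.\]
Here $r$ may have any stage below $\om_1$. Let $T$ be the set of triples with only finitely many exceptional sets.

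\smallskip
\noindent\textbf{Claim.} \emph{If $p\in\QQ$ and $(\bar A,t)\in\ka_p$, then $(q,\bar A,t)\in T$ for some $q\le p$.}

\smallskip
Extending $p$, we may assume that $(\bar A,t')\in\ka_p$ for some $t'>t$. If the claim fails, we can recursively choose $p\ge r_0\ge r_1\ge\cdots$ and distinct $B_n\in D$ with $c((\bar X_{r_n}\cdot\bar A)\setminus B_n)\le t$. By (C3), the set $K=\bigcap_n\bar X_{r_n}\cdot\bar A$ has capacity at least $t'$. On the other hand,
\[K\subseteq\liminf_n(K\setminus B_n)\ \cup\ \bigcup_{m\ne n}(B_m\cap B_n).\]
So $c(K)\le t$ by Observation \ref{obs}(1). This contradiction proves the claim.

\smallskip
For club many $\al$, whenever $p$ in the claim is in $\QQ_\al$, $q$ can be found in $\QQ_\al$. By ($\diamond$), fix such an $\al>0$ with $T\cap N_\al=S_\al$. Define
\[R=\big\{\big(\Phi^\al_q,(\bar L_\al\cdot\bar A,t)\big):q\in G_\al,\ (q,\bar A,t)\in S_\al\big\}\in M_{\al+1}.\]
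If $p\in G_\al$ and $(\bar A,t)\in\ka_p$, then $\{q:(q,\bar A,t)\in S_\al\}$ is in $M_\al$ and is dense below $p$. So every basic demand at $\al$ is the conclusion of a rule in $R$, and Lemma \ref{persist} applies.

Only countably many members of $D$ lie in $\bigcup_{\be<\al}\mc F_\be$ or are exceptional for a triple in $S_\al$. Take any other $B\in D$, and $\ga\ge\al$ with $B\in\mc F_\ga$.

We show that $(X,B)$ obeys all rules in $R$ whenever $X\in\mc F_\ga$. Let $q\in G_\al$ and $(q,\bar A,t)\in S_\al$, and suppose that $X$ meets $\Phi^\al_q$. Then
\[r=\big(\ga,(X\cap L^i_\al)_{i\le k_q},\ka_q\big)\]
is an extension of $q$ in $\QQ$, and $\bar X_r\cdot\bar A=X\cap(\bar L_\al\cdot\bar A)$. As $B$ is not exceptional, $X\setminus B$ meets $(\bar L_\al\cdot\bar A,t)$. Since $\mc F_\ga$ is an ideal of $\mc E_\ga$, it follows that $(X,B)\in\Sigma_\ga$ for all $X\in\mc F_\ga$.

Finally, $(B,0)$ is a demand at $\ga$. By Lemma \ref{persist}, some rule $(\Phi,(B,0))$ at $\ga$ is obeyed by all members of $\Sigma_\ga$. For large $k$ the set $X=L^k_\ga$ contains all sets occurring in $\Phi$, and so it meets $\Phi$. Therefore $c((X\setminus B)\cap B)>0$, which is absurd.
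\end{proof}

\section{Adding no unbounded reals}\label{secbound}

We keep the assumptions of Section \ref{sectower} for two more lemmas.

\begin{lem}\label{fusion}
Let $E\in\PP$ and let $D_n$ ($n\in\om$) be maximal antichains in $\PP$. There is $E'\subseteq E$ in $\PP$ which, for each $n$, is covered by finitely many members of $D_n$.
\end{lem}
\begin{proof}
By Proposition \ref{ccc}, there is $\al>0$ such that $\bigcup_{\de<\al}\mc F_\de$ contains $E$ and includes every $D_n$.

First we show that $L^k_\al\setminus B$ is closed for all $k$ and all $B\in\bigcup_nD_n$. Given $p\in\QQ_\al$, extend it so that $k_p\ge k$ and $B\in\mc E_{\be_p}$. By Observation \ref{obs}(3), there is a clopen $W$ disjoint from $B$ such that intersecting all $X^i_p$ with $B\cup W$ yields a condition. By genericity, $L^k_\al\subseteq B\cup W$ for some clopen $W$ disjoint from $B$. Then $L^k_\al\setminus B=L^k_\al\cap W$.

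Thus the sets $A_{n,k}=L^k_\al\setminus\bigcup D_n$ are compact. Choose $\be>\al$ such that all $A_{n,k}$ and all $D_n$ belong to $M_\be$. If $F\in\mc F_\be$, then $F\subseteq L^k_\al$ for some $k$ by Lemma \ref{noloss}(c), so
\[F\setminus\bigcup D_n=F\cap A_{n,k}\in\mc F_\be.\]
This set is disjoint from every member of $D_n$, so by maximality it is null.

Let $\ga=\be+1$. Given $n$, $k$ and $p\in\QQ_\ga$, extend $p$ so that it has stage $\be$ and $k_p\ge k$. Each set $\bar X_p\cdot\bar A$, $(\bar A,t)\in\ka_p$, is covered by $\bigcup D_n$ up to a null set. By (C2), there is a finite $D'\subseteq D_n$ such that intersecting all $X^i_p$ with $\bigcup D'$ yields a condition. By genericity, each $L^k_\ga$ is covered by finitely many members of each $D_n$. By Lemma \ref{noloss}(a), we can take $E'=E\cap L^k_\ga$ for a large $k$.
\end{proof}

\begin{lem}\label{decide}
For every Borel $B\subseteq2^\om$, the conditions contained in $B$ or disjoint from $B$ are dense in $\PP$. The Borel sets containing no condition are closed under countable unions.
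\end{lem}
\begin{proof}
The sets $B$ with the first property include the clopen sets and are closed under complements. Suppose that each $B_n$ has this property, and that $E\in\PP$ has no extension contained in any $B_n$. For both assertions it suffices to find an extension of $E$ disjoint from $\bigcup_nB_n$.

For each $n$, the conditions disjoint from $E\cap B_n$ are dense. Indeed, let $F\in\PP$. If $c(F\cap E)>0$, then $F\cap E$ has an extension disjoint from $B_n$. Otherwise $c(F\cap W)>0$ for some clopen $W$ disjoint from $E$. Let $D_n$ be a maximal antichain of conditions disjoint from $E\cap B_n$, and apply Lemma \ref{fusion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a): Let $J$ be generated by the Borel sets containing no member of $\PP$. By Lemma \ref{decide}, $J$ is a proper $\sigma$-ideal and $\PP$ is dense in $\PP_J$. Clearly $J$ contains all null Borel sets, and $\PP_J$ is ccc by Proposition \ref{ccc}.

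Let $E\in\PP$, let $\dot f$ be a name for an element of $\om^\om$, and let $D_n$ be a maximal antichain deciding $\dot f(n)$. Take $E'$ from Lemma \ref{fusion}. By subadditivity, every extension of $E'$ is compatible with one of the finitely many members of $D_n$ covering $E'$. So $E'$ allows only finitely many values for each $\dot f(n)$, and $\PP$ is $\om^\om$-bounding.

(b): Take a compact $K\subseteq B$ with $c(K)>0$, and replace $c$ by the capacity $A\mapsto c(A\cap K)$. The complement of $B$ is now null. Force with countable partial functions from $\om_1$ to $2$. This is $\sigma$-closed and forces $\diamondsuit$. Then force with $\PP$. The two-step iteration is proper and $\om^\om$-bounding. The members of the $\PP$-generic filter are compact and decide every clopen set, so they have a unique common point $y$. By Lemma \ref{decide}, each null Borel set $N$ from the ground model is disjoint from some member of the filter. This disjointness is absolute, so $y\notin N$.
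\end{proof}

\begin{proof}[Proof of Theorem \ref{ideals}]
The first assertion is Theorem \ref{main}(b) with $B=\mc D$.

For the second, first force CH and $2^{\om_1}=\om_2$. Then take a countable support iteration of length $\om_2$ alternating the two forcing notions from the last proof. Use bookkeeping so that every pair $(c,K)$ from an intermediate model, with $c$ a capacity and $K$ a compact set of positive capacity, is treated cofinally often. By Lemma \ref{abs}, these properties of $(c,K)$, and nullity of Borel sets, do not depend on the model in which they are evaluated.

The iterands are proper, $\om^\om$-bounding and of size $\om_1$. By the standard iteration theorems (see \cite{Sh} or \cite{BJ}), the iteration is proper, $\om^\om$-bounding and $\om_2$-cc, CH holds at the intermediate stages, and any $\om_1$ reals appear at such a stage. Thus $\mf d=\om_1$ and $\mf c=\om_2$ in the final model. Given a capacity, a positive Borel set and $\om_1$ null Borel sets, a later stage adds a point of the positive set outside all of these null sets.

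Finally, for a Borel ideal $\mc I$ the statement that $c(\wh A)=0$ for all $A\in\mc I$ is $\Pi^1_2$. So ideals which have a capacity on $\mc D$ in the ground model still have it in the extension.
\end{proof}

\section{A partial converse for analytic P-ideals}\label{secconv}

Let $\mc I=\Exh(\varphi)$. As usual, we may assume that $\varphi\le1$ and $\varphi(\{k\})>0$ for all $k$. For finite $s\subseteq\om$ let $H_s=\{X\in[\om]^\om:X\cap s\ne\emptyset\}$. For $\eps>0$ let $\mc L_\eps$ be the least family which contains every $H_s$ with $\varphi(s)<\eps$ and is closed under Borel subsets and under $\liminf$ of sequences. For Borel $B\subseteq\mc P(\om)$ define
\[c_\varphi(B)=\inf\{\eps>0:B\cap[\om]^\om\in\mc L_\eps\}.\]

\begin{thm}\label{converse}
The function $c_\varphi$ satisfies (C1) and (C2), and $c_\varphi(\wh A)=0$ for $A\in\mc I$. For $\mc D=[\om]^\om$ or $\mc I^+$ the following hold.
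\begin{itemize}
\item[(a)] If $c_\varphi(\mc D)=0$, then $\cov^*(\mc I,\mc D)\le\mf d$, and no $\om^\om$-bounding forcing notion $\mc D$-destroys $\mc I$.
\item[(b)] If $c(\mc D)>0$ for some capacity $c\le c_\varphi$, then a proper $\om^\om$-bounding forcing notion $\mc D$-destroys $\mc I$.
\end{itemize}
\end{thm}
\begin{proof}
For all $A$ and $n$ we have $\wh A\subseteq\liminf_mH_{A\cap[n,m)}$. Hence $c_\varphi\le1$, and $c_\varphi(\wh A)=0$ for $A\in\mc I$. Monotonicity and (C2) are immediate. For a fixed Borel set $B'$, the Borel sets $B$ with $B\cup B'\in\mc L_{\eps+\de}$ are closed under Borel subsets and $\liminf$. Using this twice, starting from $H_s\cup H_{s'}=H_{s\cup s'}$, we get $B\cup B'\in\mc L_{\eps+\de}$ for all $B\in\mc L_\eps$ and $B'\in\mc L_\de$. This gives (C1). Part (b) follows from Theorem \ref{main}(b).

(a): An \emph{$\eps$-scheme} is a nonempty well-founded tree $T\subseteq\om^{<\om}$ in which every nonterminal node has all its immediate successors, together with a finite set $s_\tau$, $\varphi(s_\tau)<\eps$, for each terminal node $\tau$. Put $B_\tau=H_{s_\tau}$ at terminal nodes and $B_\tau=\liminf_iB_{\tau\cat i}$ at the others. By minimality of $\mc L_\eps$, each of its members is contained in the set $B_\emptyset$ of some $\eps$-scheme. For each $n$ fix a $2^{-n}$-scheme $T^n$ with $\mc D\subseteq B^n_\emptyset$.

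Let $h:\om\times\om^{<\om}\to\om$. In $T^n$ start at the root and pass from $\tau$ to $\tau\cat h(n,\tau)$ until a terminal node is reached. Let $s^n_h$ be the label of this node. Since $\varphi(s^n_h)<2^{-n}$, the set $A_h=\bigcup_ns^n_h$ is in $\mc I$, and each $k$ belongs to only finitely many $s^n_h$.

Given $X\in\mc D$, choose $g$ such that for every nonterminal $\tau\in T^n$ with $X\in B^n_\tau$ we have $X\in B^n_{\tau\cat i}$ for all $i\ge g(n,\tau)$. If $h\ge g$ everywhere, then $X$ intersects every $s^n_h$, and so $X\in\wh{A_h}$. Letting $h$ range over an everywhere dominating family gives $\cov^*(\mc I,\mc D)\le\mf d$. The inclusions $\mc D\subseteq B^n_\emptyset$ are absolute, so in an $\om^\om$-bounding extension the same argument applies with $h\in V$.
\end{proof}

\begin{exa}
Let $\varphi(A)=\sup_n\vartheta_n(A\cap P_n)$, where $(P_n)$ is a partition of $\om$ into finite sets and $\vartheta_n$ is a submeasure on $P_n$. So $\mc I=\Exh(\varphi)$ is a generalised density ideal.

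Suppose that for each $\eps>0$ some cofinite set is a finite union $Y_1\cup\dots\cup Y_r$ with $\varphi(Y_i)<\eps$. This is the case for $\mc Z$. For $0=n_0<n_1<\dots<n_r$, the set
\[s(\bar n)=\bigcup_{1\le i\le r}\ \bigcup_{n_{i-1}\le n<n_i}(Y_i\cap P_n)\]
has submeasure less than $\eps$. Every infinite set has infinite intersection with some $Y_i$, and hence belongs to $\liminf_{n_1}\cdots\liminf_{n_r}H_{s(\bar n)}$. Thus $c_\varphi=0$, and we recover the theorem of Raghavan and Shelah \cite{RS}.

If the supposition fails for some $\eps$, then the finite sets and the sets of submeasure at most $\eps/2$ generate a proper $F_\sigma$ ideal containing $\mc I$. Then $\mc I$ has a capacity on $\mc I^+$ by Example \ref{fsigma}. So for generalised density ideals the condition of Theorem \ref{ideals} is both necessary and sufficient.
\end{exa}

\section{Destroying $\Nwd$ adds a Cohen real}\label{secnwd}

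We represent $\Nwd$ as the ideal of those $A\subseteq2^{<\om}$ for which every node has an extension with no extension in $A$. A Cohen real destroys this ideal, as the set of its initial segments shows. Here is the converse.

\begin{thm}\label{nwd}
Every forcing notion which destroys $\Nwd$ adds a Cohen real.
\end{thm}
\begin{proof}
Work in the extension. Let $X\subseteq2^{<\om}$ be infinite and almost disjoint from all members of $\Nwd\cap V$. By K\"onig's lemma, there is $x\in2^\om$ such that each $x{\restriction}n$ has infinitely many extensions in $X$. If $x$ is Cohen over $V$, we are done. Otherwise $x$ is a branch of a tree $T\in\Nwd\cap V$. Let $S\in V$ be the antichain of minimal nodes outside $T$.

Since $X\cap T$ is finite, each $x{\restriction}n$ has an extension in $X\setminus T$. Such an extension has the form $s\cat u$ with $s\in S$ and $|s|>n$. Hence we can recursively choose $s_k\cat u_k\in X$ such that $s_k\in S$, the lengths $|s_k|$ are strictly increasing, and $|s_k|\ge|u_0\cat\cdots\cat u_{k-1}|$.

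Let $D\in V$ be a dense open subset of $2^{<\om}$. Each set
\[D_m=\{u:v\cat u\in D\text{ for all }v\in2^{\le m}\}\]
is dense and open. It follows that $A=\{s\cat u:s\in S,\ u\notin D_{|s|}\}$ belongs to $\Nwd\cap V$. Indeed, every node has an extension $s\cat u$ with $s\in S$ and $u\in D_{|s|}$, and no extension of this node is in $A$. So $X\cap A$ is finite. For large $k$ we therefore have $u_k\in D_{|s_k|}$, and thus $u_0\cat\cdots\cat u_k\in D$. As $D$ was arbitrary, the concatenation of all the $u_k$ is infinite and is a Cohen real over $V$.
\end{proof}

\section{$*$-destruction and slaloms}\label{secstar}

A \emph{slalom} is a sequence $S\in\prod_k[\om]^{\le k}$. It \emph{captures} $f\in\om^\om$ if $f(k)\in S(k)$ for almost all $k$. An lsc submeasure $\varphi$ is \emph{summable-like} (see \cite{ST,FZ}) if the following holds for some $\eps>0$: for each $\de>0$ there are $m\in\om$ and a sequence of pairwise disjoint finite sets of submeasure less than $\de$, the union of any $m$ of which has submeasure at least $\eps$.

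The submeasure of a generalised density ideal is not summable-like, because we can pass to a subsequence of sets meeting different blocks. So the next theorem applies to $\mc Z$. The use of convergent subsequences in its proof comes from the study of Tukey reductions in \cite{LV,ST}.

\begin{thm}\label{slalom}
For an analytic P-ideal $\mc I=\Exh(\varphi)$ the following are equivalent.
\begin{itemize}
\item[(a)] $\varphi$ is summable-like.
\item[(b)] Every forcing notion which $*$-destroys $\mc I$ adds a slalom capturing all ground model reals.
\item[(c)] Every $\sigma$-linked forcing notion which $*$-destroys $\mc I$ adds such a slalom.
\end{itemize}
\end{thm}
\begin{proof}
(a)$\to$(b) is proved in \cite[Section 7]{FZ}, and (b)$\to$(c) is trivial. Assume that (a) fails. For each rational $\eps>0$ fix $\de(\eps)\in(0,\eps/3)$ such that every sequence of pairwise disjoint finite sets of submeasure less than $\de(\eps)$ has, for each $m$, some $m$ terms whose union has submeasure less than $\eps/3$.

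Consider the quadruples $(n,s,A,\eps)$, where $s\subseteq n\in\om$, $A\in\mc I$, $A\cap n=\emptyset$, $\eps>0$ is rational, and $\varphi(A)<\de(\eps)$. Let $(n',s',A',\eps')\le(n,s,A,\eps)$ if
\[n'\ge n,\quad s'\cap n=s,\quad A\subseteq s'\cup A',\quad\varphi(s'\setminus n)+\eps'\le\eps.\]
This is a partial order with the following property.
\begin{itemize}
\item[($*$)] Finitely many conditions $(n,s,A_i,\eps)$ have a common extension whenever $\varphi(\bigcup_iA_i)<\eps$.
\end{itemize}
Indeed, let $A=\bigcup_iA_i$, let $0<\eps'\le\eps-\varphi(A)$ be rational, and let $C\in\mc I$ be arbitrary. Then $(n',s\cup(A\cap n'),(A\cup C)\setminus n',\eps')$ is a common extension for all large $n'$.

In particular, the order is $\sigma$-linked. Let $\dot B$ name the union of the second coordinates in the generic filter. The condition $(n,s,A,\eps)$ forces $A\subseteq\dot B$ and $\varphi(\dot B\setminus n)\le\eps$. The extensions just described show that $\dot B$ is forced to be in $\mc I$ and to almost contain each $C\in\mc I\cap V$. So its complement witnesses $*$-destruction of $\mc I$.

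Suppose that $p$ forces that a slalom $\dot S$ captures all ground model reals. For each $f\in\om^\om$ choose $k_f$ and $p_f=(n_f,s_f,A_f,\eps_f)\le p$ forcing $f(k)\in\dot S(k)$ for all $k\ge k_f$. There is an unbounded set of functions $f$ on which $(n_f,s_f,\eps_f,k_f)$ has a constant value $(n,s,\eps,k_*)$. At some $k\ge k_*$ these functions take infinitely many values. So there are distinct $l_i$ and conditions $(n,s,A_i,\eps)\le p$ forcing $l_i\in\dot S(k)$, for $i\in\om$.

Passing to a subsequence, assume that $A_i$ converges in $2^\om$ to a set $A$. By lower semicontinuity, $\varphi(A)\le\de(\eps)<\eps/3$. As $A_i\in\Exh(\varphi)$, there are finite $F_i\subseteq A_i\setminus A$ with
\[\varphi\big(A_i\setminus(A\cup F_i)\big)<\frac{\eps}{3(k+1)}.\]
Each integer belongs to only finitely many $F_i$, so after passing to a further subsequence these sets are pairwise disjoint. Choose $H\in[\om]^{k+1}$ with $\varphi(\bigcup_{i\in H}F_i)<\eps/3$. Then $\varphi(\bigcup_{i\in H}A_i)<\eps$. By ($*$), some extension of $p$ forces $|\dot S(k)|\ge k+1$, a contradiction.
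\end{proof}

\section{Further questions}\label{secque}

\subsection*{Upper semicontinuity}
Axiom (C3) is all that separates the two parts of Theorem \ref{converse}. Our construction depends on it, most visibly in Lemma \ref{basic}.

\begin{prob}
If a proper $\om^\om$-bounding forcing notion $\mc D$-destroys a Borel ideal, must the ideal have a capacity on $\mc D$? For analytic P-ideals, does $c_\varphi(\mc D)>0$ already imply this?
\end{prob}

\subsection*{Definability}
The forcing notion of Theorem \ref{main} depends on a $\diamondsuit$-sequence.

\begin{prob}
Is the null ideal of every nonzero capacity contained in a proper $\sigma$-ideal $J$, projective in the Borel codes, such that $\PP_J$ is proper and $\om^\om$-bounding?
\end{prob}

\end{document}
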